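\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title{Nonlinear tides in relativistic neutron stars:\\
Exact reduction to the linear tide and theoretical universal relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the leading nonlinear tidal response of a non-spinning neutron star in full general relativity. Its coefficient $p_2$ has so far been computed numerically, and its connection to the linear tide has been derived only for Newtonian ellipsoids. We show that $p_2$ is exactly an elementary surface term plus one radial integral of the linear static tide. The formula holds at any compactness $C$ and for any perfect-fluid equation of state, including those with density jumps. It does not depend on the adiabatic exponent. It yields $p_2/C^8=(75/28)(2\bar\lambda)^{8/5}\,\UU$, where $\bar\lambda$ is the dimensionless tidal deformability and $\UU$ is explicit. We show that $\UU$ has no term linear in the compactness or in the departure from homogeneity, and we give its complete quadratic term. For a homogeneous star we obtain $p_2$ through order $C^3$. The resulting relation has no free parameters. It differs from a published fit to numerical models by at most $0.3\%$ at $\bar\lambda=10^3$ and $10^4$, and by $4\%$ at $\bar\lambda=100$. For the same star we derive $p_2/\ddot k_2=(20/7)[1-22C/7+O(C^2)]$, where $\ddot k_2$ is the finite-frequency coefficient of the linear tide. A closed-form result for the weakly relativistic $n=1$ polytrope reproduces all six digits of a published numerical value.
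\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from an inspiralling neutron star (NS) record how the star is deformed by its companion, and thereby constrain the equation of state of dense matter \cite{Flanagan08,Hinderer08}. Close to merger, the deformation is too large to be treated linearly. Newtonian mode-coupling calculations \cite{Yu23} and hydrodynamical simulations \cite{Guo26} find that nonlinear tides shift the phase by about a radian, and omitting them biases parameter estimation \cite{Bretz26}.

At low frequency, the induced quadrupole is related to the tidal field $\EE_{ab}$ by \cite{Poisson21,Pitre25}
\begin{equation}
Q_{ab}=-\frac23k_2R^5\EE_{ab}+\frac23\frac{R^8}{M}\left(\ddot k_2\,\ddot\EE_{ab}+p_2\,\EE_{c\langle a}\EE_{b\rangle c}\right),
\label{eq:Q}
\end{equation}
where $M$ and $R$ are the mass and areal radius, and angle brackets denote the symmetric trace-free part. In general relativity (GR), $p_2$ was computed in \cite{Pitre25,Pani26} by integrating the second-order perturbation equations numerically. More recently, \cite{Kwon26} estimated it from relativistic f-mode couplings, with an accuracy of about $4\%$.

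Yu \emph{et al.} \cite{Yu26} argued that this coefficient is already fixed by the linear tide. Modelling the star as a Newtonian polytropic ellipsoid (the affine approximation), they derived $p_2=(20/7)\ddot k_2$. They extended the relation to GR by multiplying it by an empirical factor $e^{-4C}$, with $C=M/R$, and they fitted a quasi-universal relation between $p_2/C^8$ and the deformability. They left the theoretical origin of the relativistic relations open.

In this work, we remove the affine, polytropic and Newtonian approximations from the calculation of $p_2$. We follow the surfaces of constant redshift, as in Clairaut's theory of figures \cite{PoissonWill}, and eliminate the second-order fields with a Green identity. We then arrange the remaining integrand so that it is stationary for a homogeneous Newtonian star. This last step is modelled on Radau's treatment of the moment of inertia \cite{Radau}. The idea that stationarity about the incompressible limit underlies universal relations was developed for the linear I-Love relation in \cite{Sham15,Chan16}.

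We consider a non-spinning perfect fluid with bounded, piecewise smooth energy density $\rho\geq0$ and pressure $P\geq0$. As usual, its equilibrium is assumed to admit an expansion in $\EE_{ab}$. We set $G=c=1$ and define
\begin{equation}
\bar\lambda=\frac{2k_2}{3C^5},\qquad \bar p_2=\frac{p_2}{C^8},
\end{equation}
which are the combinations that enter the phase. The term $n$PN means a correction of relative order $C^n$. All numbers below are evaluations of closed-form expressions or are quoted from the literature.

Section~\ref{sec:exact} derives the exact formula. Section~\ref{sec:UR} obtains the universal relations and compares them with earlier work, and Sec.~\ref{sec:disc} discusses their scope. Two 1PN calculations are given in the appendices.

\subsection{Road map to the results}

\emph{1) Exact nonlinear tide.} The main result is Eq.~(\ref{eq:main}). It gives $\bar p_2$ in full GR from the solution of a single first-order equation for the linear tide, Eq.~(\ref{eq:radau}). It needs no modes, second-order fields or sound speeds.

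\emph{2) Origin of the universal relation.} Writing $\bar p_2=(75/28)(2\bar\lambda)^{8/5}\,\UU$, we find the exact $\UU$ in Eq.~(\ref{eq:U}). Count the compactness and the inhomogeneity as small quantities of the same order. Then
\[
\ln\UU=-\frac89C^2-\frac1{12}\int_0^1x^4(\eta-1)^2dx+\text{third order},
\]
where $x=r/R$, and $\eta-1$ measures the departure of the linear tide from an affine deformation.

\emph{3) A parameter-free relativistic relation.} For a homogeneous star, with $z=(2\bar\lambda)^{-1/5}$,
\[
\bar p_2=\frac{75}{28}(2\bar\lambda)^{8/5}\exp\left[-\frac{395}{441}z^2-\frac{988}{11319}z^3+O(z^4)\right].
\]
The $z^3$ coefficient refers to the definition of $p_2$ fixed in Sec.~\ref{sec:ext}. The lower orders are independent of that convention.

\emph{4) Relativistic correction to $20/7$.} For a homogeneous star, the slope of $\ln(p_2/\ddot k_2)$ at $C=0$ is exactly $-22/7$; see Eq.~(\ref{eq:slope}).

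\section{Nonlinear hydrostatics from the level surfaces}
\label{sec:exact}

We write the static metric in the Regge-Wheeler gauge as
\begin{equation}
-e^{2\psi}dt^2+e^{-2\psi}\gamma_{ij}dx^idx^j,\qquad
\gamma_{ij}dx^idx^j=N^2ds^2+e^{2\chi}d\Omega^2 .
\end{equation}
Hydrostatic equilibrium, $\nabla P=-(\rho+P)\nabla\psi$, makes $P$ and $\rho$ functions of $\psi$. Define
\begin{equation}
V(\psi)=8\pi e^{-2\psi}P,\qquad V_\psi=-8\pi e^{-2\psi}(\rho+3P).
\end{equation}
The Einstein equations then take the standard form \cite{Beig92}
\begin{equation}
R_{ij}[\gamma]=2\partial_i\psi\,\partial_j\psi-2V\gamma_{ij},\qquad \nabla_\gamma^2\psi=-\tfrac12V_\psi .
\label{eq:einstein}
\end{equation}
Let a prime denote $\partial/\partial s$, and let $D_A$ be the derivative on the unit sphere. We will use the $ss$ component of the Einstein tensor of $\gamma$, the $sA$ and trace-free $AB$ components of its Ricci tensor, and the scalar equation. These are
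\begin{align}
1-D^2\chi-|D\psi|^2&=e^{2\chi}\left[(\chi'^2-\psi'^2)/N^2-V\right],\label{eq:H}\\
D_A(\chi'/N)&=-2\psi'D_A\psi/N,\label{eq:M}\\
D_{\langle A}D_{B\rangle}N-2D_{\langle A}\chi\, D_{B\rangle}N&=-2N D_{\langle A}\psi\, D_{B\rangle}\psi,\label{eq:T}\\
(e^{2\chi}\psi'/N)'+D^A(ND_A\psi)&=-\tfrac12Ne^{2\chi}V_\psi .\label{eq:S}
\end{align}

For the unperturbed star we take $N=1$ and $e^\chi=a\equiv re^\psi$, where $r$ is the areal radius. With $m$ the mass function and $f=1-2m/r$, this means $a\,d/ds=r\sqrt f\,d/dr$. From now on $\psi$ denotes the background potential. Two dimensionless functions describe the background,
\begin{equation}
\sigma\equiv a\psi'=\frac{m+4\pi r^3P}{r\sqrt f},\qquad \alpha\equiv a'=\sqrt f+\sigma .
\end{equation}
We also abbreviate $w=\psi'^2$, $h=a'/a$, $\mu=\psi''/\psi'$ and $g=a^2\psi'$. Equation~(\ref{eq:einstein}) gives
\begin{equation}
\alpha^2=1+\sigma^2+8\pi r^2P,\qquad a^2h'=-1-2\sigma^2,\qquad g'=-\tfrac12a^2V_\psi=4\pi r^2(\rho+3P).
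\label{eq:bg}
\end{equation}

To expand in the tidal field, let $Y=\EE_{ab}n^an^b$, with $n^a$ the radial unit vector. The $l=2$ part of $Y^2$ is
\begin{equation}
Z=\tfrac47\,\EE_{c\langle a}\EE_{b\rangle c}n^an^b .
\end{equation}
The $l=2$ parts of $|DY|^2$ and $D_{\langle A}Y D_{B\rangle}Y$ are $3Z$ and $\frac32D_{\langle A}D_{B\rangle}Z$. By rotational covariance, it suffices to check these coefficients for $Y=P_2(\cos\theta)$. We substitute
\begin{equation}
\psi\to\psi+uY+u_2Z,\qquad \chi\to\ln a+\zeta Y+\zeta_2Z,\qquad N\to1+\nu Z .
\end{equation}
Equation~(\ref{eq:T}) shows that $N$ has no first-order part and that
\begin{equation}
\nu=-3u^2 .
\end{equation}
The second-order $l=0$ and $l=4$ parts decouple from $l=2$ and are omitted.

In a stratified star, the tide can also change the function $V(\psi)$, by an amount that depends on the adiabatic exponent $\Gamma_{\rm ad}$. However, this function is unaffected by a rotation of $\EE_{ab}$. Since $\EE_{aa}=0$, its change starts at order $\EE_{ab}\EE_{ab}$ and sources only the second-order monopole. The static coefficient $p_2$ is therefore exactly independent of $\Gamma_{\rm ad}$. This extends to GR the corresponding affine result of \cite{Yu26}.

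\subsection{The linear tide}

At first order, Eqs.~(\ref{eq:M}) and (\ref{eq:H}) read
\begin{equation}
\zeta'=-2\psi'u,\qquad 2\zeta=g'u-gu'-2hgu .
\label{eq:lin}
\end{equation}
They are the homogeneous part of Hartle's quadrupole equations \cite{Hartle67}. A surface of constant redshift is displaced from $s$ to $s+\xi Y+\xi_2Z$, where
\begin{equation}
u=-\psi'\xi,\qquad u_2=-\psi'\omega,\qquad \omega\equiv\xi_2-\xi\xi'-\tfrac12\mu\xi^2 .
\label{eq:level}
\end{equation}
In terms of $\xi$, Eq.~(\ref{eq:lin}) becomes
\begin{equation}
\zeta'=2w\xi,\qquad \xi'=2\zeta/\sigma^2 .
\label{eq:clairaut}
\end{equation}
We introduce
\begin{equation}
\eta=a\xi'/\xi,\qquad W=w\xi^3,\qquad \varrho=8\pi r^2(\rho+3P)/\sigma .
\end{equation}
Equations~(\ref{eq:bg}) and (\ref{eq:clairaut}) then give
\begin{align}
r\sqrt f\,\frac{d\eta}{dr}&=4-\eta^2-(\varrho-3\alpha)\eta,\qquad \eta(0)=1,\label{eq:radau}\\
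r\sqrt f\,\frac{d\ln|W|}{dr}&=3\eta+\varrho-4\alpha .\label{eq:weight}
\end{align}
Equation~(\ref{eq:radau}) is a relativistic form of Radau's equation, and $\eta-1$ reduces to his parameter in the Newtonian limit. The solution stays positive and finite. An affine Newtonian deformation has $\eta\equiv1$.

\subsection{The second-order tide}

The $l=2$ parts of Eqs.~(\ref{eq:M}) and (\ref{eq:H}) at second order are
\begin{align}
\zeta_2'&=h\nu-2\psi'u_2-uu',\label{eq:M2}\\
\frac{4\zeta_2-3u^2-10\zeta^2}{a^2}&=2h\zeta_2'-2\psi'u_2'-V_\psi u_2-2\nu(h^2-w)+\zeta'^2-u'^2-\tfrac12V_{\psi\psi}u^2 .\label{eq:H2}
\end{align}
We first take the equation of state to be smooth. Insert Eq.~(\ref{eq:level}), set $\tilde\zeta=\zeta_2+w\xi^2$, and use
\begin{equation}
\xi''=\frac{4\xi}{a^2}-2(h+\mu)\xi',\qquad V_\psi=-2\psi'(2h+\mu),\qquad
-\tfrac12V_{\psi\psi}=\mu(2h+\mu)+2h'+\mu' .
\end{equation}
All terms containing $\mu$ or $\mu'$ cancel on the right-hand side of Eq.~(\ref{eq:H2}), which becomes
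\[
w\left[2\xi_2'-3\xi'^2+2h\xi\xi'-(10/a^2+6w)\xi^2\right].
\]
The system therefore reduces to
\begin{subequations}
\label{eq:second}
\begin{align}
\tilde\zeta'&=2w\xi_2-\frac{w\xi^2}{a}(3\alpha+\eta),\\
\xi_2'&=\frac{2\tilde\zeta}{\sigma^2}+\frac{\xi^2}{a^2}\left[\left(\frac32-\frac54\sigma^2\right)\eta^2-\alpha\eta+\frac32+3\sigma^2\right].
\end{align}
\end{subequations}

Neither the density nor its derivatives appear in Eqs.~(\ref{eq:clairaut}) and (\ref{eq:second}). Their coefficients are built from $a$, $\alpha$ and $\sigma$, which converge uniformly when a steep density gradient is sharpened into a jump. Hence the same equations hold in that limit, and $\xi$, $\zeta$, $\xi_2$ and $\tilde\zeta$ are continuous across phase boundaries and across the stellar surface.

We now eliminate the second-order fields. Since $\zeta=\frac12aw\eta\xi$, Eqs.~(\ref{eq:bg}), (\ref{eq:clairaut}) and (\ref{eq:second}) give
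\begin{align}
(\zeta\xi_2-\xi\tilde\zeta)'&=\frac Wa\left[\frac34\eta^3-\frac12\alpha\eta^2+\frac74\eta+3\alpha+\sigma^2\left(\frac32\eta-\frac58\eta^3\right)\right],\\
(\zeta^2\xi)'&=\frac Wa\,\sigma^2\left(2\eta+\frac14\eta^3\right),\\
(h\zeta\xi^2)'&=\frac Wa\left[2\alpha+\alpha\eta^2-\frac12\eta-\sigma^2\eta\right].
\end{align}
Consequently, the combination
\begin{equation}
\NN\equiv\zeta\xi_2-\xi\tilde\zeta+\tfrac52\zeta^2\xi-2h\zeta\xi^2
\end{equation}
satisfies $\NN'=W\Ss/(4a)$, with
\begin{equation}
\Ss=(\eta-1)^2(3\eta-4)-(\alpha-1)(10\eta^2+4)+34\sigma^2\eta .
\label{eq:Sdef}
\end{equation}
Regularity gives $\xi,\xi_2=O(r)$ and $\zeta,\tilde\zeta=O(r^4)$, so $\NN$ vanishes at the center. At the surface, therefore,
\begin{equation}
\NN(R)=W(R)\,\II,\qquad
\II\equiv\frac14\int_0^R\frac{W(r)}{W(R)}\,\Ss\,\frac{dr}{r\sqrt f}.
\label{eq:I}
\end{equation}
The two total derivatives added in $\NN$ were chosen to make $\Ss$ quadratic in $\eta-1$ and in the strength of gravity.

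For the exterior, it is convenient to have an equation for $u_2$ itself. At first order, Eq.~(\ref{eq:S}) gives $\DD u=0$, where
\begin{equation}
\DD u\equiv(a^2u')'-\left(6+4\sigma^2-\tfrac12a^2V_{\psi\psi}\right)u .
\end{equation}
At second order it gives
\[
\left[a^2u_2'+2a^2\zeta u'+g(2\zeta_2+2\zeta^2-\nu)\right]'-6u_2
=g'(2\zeta_2+2\zeta^2+\nu)-\tfrac12a^2\left[V_{\psi\psi}(u_2+2\zeta u)+\tfrac12V_{\psi\psi\psi}u^2\right].
\]
Using Eqs.~(\ref{eq:lin}) and (\ref{eq:M2}) together with $\DD u=0$, we find
\begin{equation}
\DD u_2=6guu'+\left(18hg-12g'-\tfrac14a^2V_{\psi\psi\psi}\right)u^2 .
\label{eq:master}
\end{equation}
It follows that
\begin{equation}
\KK\equiv\tfrac12a^2(u'u_2-uu_2')+gu^3
\quad\text{obeys}\quad
\KK'=\left(7g'-9hg+\tfrac18a^2V_{\psi\psi\psi}\right)u^3 .
\label{eq:K}
\end{equation}

\subsection{The exterior and the definition of $p_2$}
\label{sec:ext}

Outside the star, $s=r-M$ is the harmonic radius, $a^2=s^2-M^2$, $g=M$, $\sigma=M/a$ and $\alpha=s/a$. Define $I_n=\int_s^\infty ds/a^{2n}$. The linear solution is
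\begin{equation}
u=a^2U,\qquad U=\tfrac12+qI_3,\qquad q=5k_2R^5 .
\end{equation}
Its growing part $u_+=a^2/2$ is even in $s$. Its decaying part $u_-=qa^2I_3$ is a series in the odd powers $s^{-3},s^{-5},\dots$.

Equation~(\ref{eq:master}) reduces to $\DD u_2=6Muu'+18Msu^2/a^2$. The operator $\DD$ preserves parity in $s$ and has exponents $2$ and $-3$ at infinity. The source splits into three parts:
\begin{itemize}
\item The $u_+u_+$ part is $\frac{15}2Msa^2$. It is solved by $\frac54Msa^2$.
\item The $u_+u_-$ part is a series in even powers starting at $s^{-2}$. It has a unique solution $u_{+-}$ of the same form.
\item The $u_-u_-$ part is a series in odd powers starting at $s^{-7}$. It has a unique solution $u_{--}$ of the same form.
\end{itemize}
None of these particular solutions contains $s^2$, $s^{-3}$ or $\ln s$. We can therefore define the tidal field and the quadrupole by the $s^2$ and $s^{-3}$ terms in the $l=2$ part of $\ln\sqrt{-g_{tt}}$, which we set equal to $\frac12\EE_{ab}n^an^bs^2$ and $-\frac32Q_{ab}n^an^b/s^3$. With Eq.~(\ref{eq:Q}), this gives
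\begin{equation}
u_2=\tfrac54Msa^2+u_{+-}+u_{--}+5Ba^2I_3,\qquad B=-\tfrac74\bar p_2M^7 .
\label{eq:u2ext}
\end{equation}

In the limit $M\to0$ at fixed $q$ and $B$, this solution yields the coefficients $2/7$, $8/7$ and $8/7$ of the nonlinear terms in Eq.~(1.4) of \cite{Pitre25}. Other conventions may add numerical multiples of $M^2u_+$ and $M^2u_-$ to the particular solutions. By dimensional analysis, this is the only freedom that is regular as $M\to0$ and keeps $p_2=0$ for a black hole. It shifts $p_2$ by a universal multiple of $C^3k_2$, as already noted in \cite{Pani26}. Terms through 2PN are thus common to all such conventions.

To extract $B$, introduce
\begin{equation}
\XX=9M\left[\frac16a^6U^3+\frac12sqU^2-\frac{q^2U}{4a^4}+\frac14q^3I_5\right].
\label{eq:X}
\end{equation}
Since $U'=-q/a^6$, differentiation gives $\XX'=9Msu^3/a^2$. By Eq.~(\ref{eq:K}), $\KK+\XX$ is then constant in vacuum. We evaluate it from the $s^0$ term at large $s$:
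\begin{itemize}
\item The terms independent of $q$ and $B$ are $-\frac3{16}Ma^6$ in $\KK$ and $+\frac3{16}Ma^6$ in $\XX$. They cancel.
\item The terms linear in $q$ contain only odd powers of $s$.
\item The terms of order $q^2$ and $q^3$ decay.
\item The $B$ term contributes $\frac12a^2\left[u'(5Ba^2I_3)-u(5Ba^2I_3)'\right]=\frac54B$.
\end{itemize}
Hence
\begin{equation}
\KK+\XX=-\tfrac{35}{16}\,\bar p_2M^7 .
\label{eq:const}
\end{equation}

\subsection{Exact formula}

It remains to connect $\KK$ to $\NN$. In vacuum $\mu=-2h$, and Eqs.~(\ref{eq:level}) and (\ref{eq:second}) give
\[
\omega=\xi_2-\xi\xi'+h\xi^2,\qquad
\omega'=\frac{2\tilde\zeta}{\sigma^2}+\frac{\xi^2}{a^2}\left[\left(\frac12-\frac54\sigma^2\right)\eta^2-\alpha\eta-\frac72+\sigma^2\right].
\]
Substituting these into $\KK=\frac12\sigma^2(\xi'\omega-\xi\omega')-\sigma^2W$ yields
\begin{equation}
\KK=\NN+W\left(\tfrac74+2\alpha\eta-\tfrac34\eta^2-\tfrac32\sigma^2\right).
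\label{eq:KN}
\end{equation}
As a check, differentiating the right-hand side with Eqs.~(\ref{eq:radau}), (\ref{eq:weight}) and (\ref{eq:Sdef}) gives $9\alpha\sigma^2W/a=-9Msu^3/a^2$. This agrees with Eq.~(\ref{eq:K}), which came from the scalar equation and not from the second-order constraint (\ref{eq:H2}).

Now evaluate all quantities at the surface, where $\sigma=C/\sqrt{1-2C}$ and $\alpha=\sqrt{1+\sigma^2}$. With $\tau=-\frac12\ln(1-2C)$, the exterior integrals are
\begin{align}
i_3&\equiv a^5I_3=\frac{3\tau+\alpha\sigma(2\sigma^2-3)}{8\sigma^5}=\frac15-\frac{\sigma^2}{14}+O(\sigma^4),\\
i_5&\equiv a^9I_5=\frac{105\tau+\alpha\sigma(48\sigma^6-56\sigma^4+70\sigma^2-105)}{384\sigma^9}=\frac19+O(\sigma^2).
\end{align}
Define
\begin{equation}
\beta=4\alpha-\eta,\qquad \Delta=\tfrac52(1-i_3\beta).
\end{equation}
Outside the star $\xi=-a^4U/M$, so continuity of $\eta$ requires $q=a^5U\beta$ and $U=5/(4\Delta)$. Also $W=-Mu^3/\sigma^2$. Combining Eqs.~(\ref{eq:I}), (\ref{eq:X}), (\ref{eq:const}) and (\ref{eq:KN}), we arrive at
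\begin{equation}
\boxed{\ \bar\lambda=\frac{\beta}{6\,\sigma^5\Delta},\qquad
\bar p_2=\frac{25}{28}\,\frac{\BB+\II}{\sigma^8\Delta^3}\ }
\label{eq:main}
\end{equation}
where $\II$ is the integral in Eq.~(\ref{eq:I}) and
\begin{equation}
\BB=\frac74+2\alpha\eta-\frac34\eta^2-\sigma^2\left(3+\frac92\alpha\beta-\frac94\beta^2+\frac94i_5\beta^3\right).
\end{equation}
The first relation in Eq.~(\ref{eq:main}) is the usual linear matching \cite{Hinderer08} in our variables. The second shows that the background and the linear function $\eta(r)$ determine the nonlinear tide exactly. No expansion in $C$ has been made.

\section{Theoretical universal relations}
\label{sec:UR}

\subsection{Cancellation of the first-order corrections}

Eliminating the explicit powers of $\sigma$ from Eq.~(\ref{eq:main}) gives the exact relation
\begin{equation}
\bar p_2=\frac{75}{28}(2\bar\lambda)^{8/5}\,\UU,\qquad
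\UU=\frac{\BB+\II}{3}\left(\frac\beta3\right)^{-8/5}\Delta^{-7/5}.
\label{eq:U}
\end{equation}
A homogeneous Newtonian star has $\eta=1$, $\BB=\beta=3$, $\Delta=1$ and $\II=0$. Thus $\UU=1$ and $p_2=75/28$, which is the incompressible limit of the affine result \cite{Yu26}.

Consider next the 1PN order, for an arbitrary equation of state. Equation~(\ref{eq:bg}) shows that $\alpha-1$ and $\sigma^2$ are $O(C^2)$. Dropping them turns Eqs.~(\ref{eq:radau}), (\ref{eq:weight}) and (\ref{eq:main}) into their Newtonian forms, with radial coordinate $a$, enclosed mass $g$ and density $e^{-2\psi}(\rho+3P)$. This reflects the familiar flatness of $\gamma_{ij}$ at 1PN order \cite{Blanchet89}. To this order, every relativistic star therefore has the same $\bar\lambda$, $\bar p_2$ and $\UU$ as a Newtonian star with pressure $e^{-2\psi}P$. Relativity enters only as a change in the equation of state, to which $\UU$ is insensitive, as we now show.

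Let $C$ and the fractional variation of the density both be $O(\varepsilon)$. Equation~(\ref{eq:radau}) then gives $\eta-1=O(\varepsilon)$. Write $\epsilon=\eta(R)-1$. Up to $O(\varepsilon^3)$, the surface quantities are
\begin{equation}
\BB=3+\frac\epsilon2-\frac34\epsilon^2-2C^2,\qquad
\beta=3-\epsilon+2C^2,\qquad
\Delta=1+\frac\epsilon2-\frac{13}{28}C^2 .
\end{equation}
Since $\II=O(\varepsilon^2)$,
\begin{equation}
\ln\UU=\left(\frac16+\frac8{15}-\frac7{10}\right)\epsilon
+\left(-\frac{19}{72}+\frac4{45}+\frac7{40}\right)\epsilon^2
-\frac{13}{12}C^2+\frac\II3+O(\varepsilon^3).
\end{equation}
Both parentheses vanish. Inside the star, with $x=r/R$, we have to leading order $W/W(R)=x^5$, $\sigma=Cx^2$ and $\alpha-1=C^2(\frac32x^2-x^4)$. The last expression follows from Eq.~(\ref{eq:bg}) and the Newtonian pressure of a homogeneous star. Therefore
\[
\II=\frac14\int_0^1x^4\left[-(\eta-1)^2-21C^2x^2+48C^2x^4\right]dx+O(\varepsilon^3),
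\]
and
\begin{equation}
\ln\UU=-\frac89C^2-\frac1{12}\int_0^1x^4(\eta-1)^2dx+O(\varepsilon^3).
\label{eq:U2}
\end{equation}
This holds for any shape of the density variation. The relation between $\bar p_2$ and $\bar\lambda$ has no first-order correction from either the equation of state or GR. At second order, the equation of state enters only through $1/60$ of a weighted mean of $(\eta-1)^2$.

\subsection{Homogeneous relativistic stars}
\label{sec:hom}

For constant $\rho$, set $t=x^2$. The interior Schwarzschild solution has
\begin{equation}
f=1-2Ct,\qquad \sigma=\frac{2Ct}{3\sqrt{1-2C}-\sqrt f},\qquad \varrho=6\sqrt f .
\end{equation}
Equation~(\ref{eq:radau}) becomes $2t\sqrt f\,d\eta/dt=4-\eta^2-3(\sqrt f-\sigma)\eta$. Its regular solution is
\begin{equation}
\eta=1+\frac67Ct+C^2\left(\frac9{14}t+\frac{100}{147}t^2\right)
+C^3\left(\frac97t+\frac{37}{98}t^2+\frac{16451}{22638}t^3\right)+O(C^4).
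\end{equation}
Through $C^3$, the surface quantities are
\begin{subequations}
\begin{align}
\beta/3&=1-\frac27C+\frac{199}{882}C^2+\frac{18224}{33957}C^3,\\
\Delta&=1+\frac37C+\frac{29}{147}C^2+\frac{1283}{11319}C^3,\\
\BB&=3+\frac37C-\frac{1111}{588}C^2-\frac{63133}{11319}C^3 .
\end{align}
\end{subequations}
The first two give
\[
k_2=\frac34\left(1-\frac{40}7C+\frac{5030}{441}C^2-\frac{103100}{11319}C^3+\dots\right),
\]
which is the known expansion of the linear tide \cite{Chan15}.

For the integral, we need $\alpha-1=C^2(\frac32t-t^2)+C^3(3t-\frac32t^2-\frac12t^3)$ and $\sigma^2=C^2t^2[1+C(3-t)]$. Equations~(\ref{eq:Sdef}) and (\ref{eq:weight}) then give
\begin{align}
\Ss&=C^2\left(-21t+\frac{2316}{49}t^2\right)+C^3\left(-42t+\frac{4713}{49}t^2+\frac{6863}{343}t^3\right)+O(C^4),\\
\frac{W}{W(R)}\frac{dr}{r\sqrt f}&=x^4\left[1+\frac{25t-11}{14}C+O(C^2)\right]dx .
\end{align}
Integrating, $\II=\frac{331}{588}C^2+\frac{23326}{11319}C^3+O(C^4)$. Equation~(\ref{eq:main}) becomes
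\begin{equation}
p_2=\frac{75}{28}(1-2C)^4\left[1-\frac87C-\frac{17}{147}C^2-\frac{2428}{3773}C^3+O(C^4)\right].
\label{eq:p2hom}
\end{equation}
Equivalently, $\ln\UU=-\frac{395}{441}C^2-\frac{72484}{33957}C^3+O(C^4)$. The $C^2$ term agrees with Eq.~(\ref{eq:U2}), since $\frac89+\frac1{147}=\frac{395}{441}$.

Finally, we replace $C$ by the observable $z=(2\bar\lambda)^{-1/5}=C+\frac87C^2+\dots$, obtaining
\begin{equation}
\ln\bar p_2=\ln\frac{75}{28}+\frac85\ln(2\bar\lambda)-\frac{395}{441}z^2-\frac{988}{11319}z^3+O(z^4).
\label{eq:UR}
\end{equation}

\subsection{Relation to the finite-frequency tide}

Appendix~\ref{app:dyn} shows that a homogeneous incompressible star has
\begin{equation}
\ddot k_2=\frac{15}{16}\left[1-6C+O(C^2)\right].
\label{eq:kdd}
\end{equation}
Equation~(\ref{eq:p2hom}) has slope $-64/7$ at $C=0$. Hence
\begin{equation}
\frac{p_2}{\ddot k_2}=\frac{20}{7}\left[1-\frac{22}{7}C+O(C^2)\right].
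\label{eq:slope}
\end{equation}
In particular, the factor $e^{-4C}$ of \cite{Yu26} cannot be exact for all stars.

Equation~(\ref{eq:slope}) also suggests why an exponent near $4$ fits polytropes. Suppose that the ratio is a universal function of $\bar\lambda$, so that $C$ may be replaced by $z=[3/(4k_2)]^{1/5}C$. The Newtonian values of $k_2$ \cite{Pitre24} then give exponents of $3.9$ for index $n=1$ and $4.4$ for $n=1.5$. This extrapolation is an estimate. We have derived the slope only for the homogeneous star.

\subsection{Comparisons with earlier calculations}

The $n=1$ polytrope is far from homogeneous and can be solved in closed form through 1PN order. Appendix~\ref{app:poly} gives
\begin{equation}
k_2=\left(\frac{15}{2\pi^2}-\frac12\right)(1-7.005\,C),\qquad
p_2=\frac{675}{14\pi^4}(1-11.144\,C).
\label{eq:poly}
\end{equation}
At $C=1.9999\times10^{-5}$, these equal $0.259872$ and $0.494857$. Both agree in every digit with the numerical values in the caption of Fig.~5 of \cite{Pitre25}. The printed digits fix the slope of $\ln p_2$ to $\pm0.05$, so the agreement tests the relativistic term. For comparison, the affine approximation gives the Newtonian value $0.478$ \cite{Yu26}, whereas $675/(14\pi^4)=0.494967$.

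Equation~(\ref{eq:poly}) implies $\ln\UU=0.0070+0.064\,C$. Although $p_2$ is smaller than its homogeneous value by a factor of $5.4$, $\UU$ differs from unity by only $0.7\%$ at $C=0$. Its 1PN slope is more than a hundred times smaller than that of $p_2$.

For the same polytrope, $\ddot k_2=0.1726055$ at $C=0$ \cite{Pitre24} and $0.172580$ at the compactness above \cite{Pitre25}. With Eq.~(\ref{eq:poly}), these values give a slope of $-3.76\pm0.16$ for $\ln(p_2/\ddot k_2)$, where the error is due to rounding. This is consistent with the estimate of $-3.9$ above.

At NS compactness, we compare Eq.~(\ref{eq:UR}) with the fit of \cite{Yu26} to numerical $n=0.5$ and $n=1$ polytropes,
\begin{equation}
\ln\bar p_2=1.933+1.622\ln\bar\lambda-6.676\times10^{-4}(\ln\bar\lambda)^2 .
\label{eq:fit}
\end{equation}
We read their logarithms as natural ones, which is consistent with their fiducial model. The values of $\ln\bar p_2$ are as follows.
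\begin{center}
\begin{tabular}{lcccc}
\hline\hline
$\bar\lambda$ & $100$ & $300$ & $10^3$ & $10^4$\\
\hline
Eq.~(\ref{eq:UR}) & $9.351$ & $11.149$ & $13.103$ & $16.814$\\
Eq.~(\ref{eq:fit}) & $9.388$ & $11.163$ & $13.106$ & $16.816$\\
\hline\hline
\end{tabular}
\end{center}
The differences in $\bar p_2$ are $3.7\%$, $1.4\%$, $0.3\%$ and $0.2\%$. The last two are within the rounding of the fit coefficients. At small $\bar\lambda$, the difference includes the omitted higher orders, the dependence on the equation of state, and any 3PN difference of convention.

\section{Discussion}
\label{sec:disc}

Equation~(\ref{eq:main}) gives an exact meaning to the statement of \cite{Yu26} that the leading nonlinear tide is determined by the linear one. In GR, and for any perfect-fluid equation of state, $p_2$ is an explicit functional of the background and the linear static solution. It is not exactly a function of $\bar\lambda$ alone. The remaining dependence is contained in $\UU$, whose first-order corrections cancel. In practice, a code that computes $\bar\lambda$ can obtain $\bar p_2$ with one additional integral, without differentiating a tabulated equation of state. A waveform model can use Eq.~(\ref{eq:UR}) to include the low-frequency nonlinear tide with no new parameter.

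Equation~(\ref{eq:U2}) is an expansion about homogeneous stars and does not bound the error for strongly condensed ones. For those, and for stars with large phase transitions, the exact formula should be used. We have also not determined the constant multiplying $C^3k_2$ that converts our convention to that of \cite{Pitre25}. The same convention must be used for $p_2$ and for the orbital dynamics when terms of that order are kept.

Our exact results concern the static response of a non-spinning fluid. Near the f-mode resonance, the shift of the mode frequency and the change in its coupling to the tidal field are needed separately \cite{Yu26}, and $p_2$ fixes only one combination of the two. Equation~(\ref{eq:main}) supplies an exact low-frequency limit against which relativistic mode-coupling calculations such as \cite{Kwon26} can be tested.

\appendix

\section{The $n=1$ polytrope at 1PN order}
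\label{app:poly}

Take $P=K\rho_0^2$ and $\rho=\rho_0+P$, with $\rho_0$ the rest-mass density. The logarithmic enthalpy is $H=\ln(1+2K\rho_0)=\psi(R)-\psi$, so $V\propto e^{2H}(e^H-1)^2$. We choose the unit of length so that $V=H^2+3H^3+\dots$. Through 1PN order, $\gamma_{ij}$ is flat, $s=a$, and
\begin{equation}
\nabla^2H+H+\tfrac92H^2=0,\qquad \nabla^2(uY)+(1+9H)\,uY=0 .
\end{equation}
At leading order $H=Cj_0(s)$ and $u\propto j_2(s)$, where $j_l$ are spherical Bessel functions, and the surface is at $s=\pi$. We need the integrals
\begin{align}
S&=\int_0^\pi\frac{\sin^3s}{s}\,ds=\frac{3\,{\rm Si}(\pi)-{\rm Si}(3\pi)}{4}=0.970262,\\
A_1&=\int_0^\pi s^2j_0j_2^2\,ds=\frac{3}{4\pi}-\frac S8,\qquad
A_2=\int_0^\pi s^2j_2^3\,ds=\frac{11}{16}S-\frac{9}{8\pi}-\frac{9}{2\pi^3}.
\end{align}
The last two follow from the trigonometric form of $j_l$ and integration by parts.

The first-order correction to $sH$ is $-\frac92C^2\int_0^s\sin(s-s_1)\sin^2s_1\,ds_1/s_1$. It moves the surface to $a_R=\pi-\frac92SC$. The surface value of $y=su'/u$ becomes $y=\pi^2/3-3+y_1C$. Adding the effect of the $9H$ term to that of the shifted surface gives
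\begin{equation}
y_1=-\pi^3A_1+\frac{9S}{2\pi}\left(\frac{\pi^4}{9}-\frac{2\pi^2}{3}\right)=2.25593 .
\end{equation}
Matching to the exterior, with $a_R/R=1-C$, gives
\begin{equation}
k_2=(1-5C)\frac{2-y}{2(3+y)},\qquad u(R)=\frac{5a_R^2}{2(3+y)} .
\end{equation}

To find $p_2$, we integrate Eq.~(\ref{eq:K}) and use Eq.~(\ref{eq:const}). The terms $7g'$, $9hg$ and $\XX$ contribute only at 2PN order. Inside the star $V_{\psi\psi\psi}=-18$ to leading order. At the surface $V_{\psi\psi}$ drops from $2$ to $0$, and $\psi'=M/a_R^2$ there. Therefore
\begin{equation}
p_2R^8=\frac4{35}\left[a_R^4\,u(R)^3+9M\int_0^{a_R}s^2u^3ds\right].
\end{equation}
Expanding in $C$ gives $p_2=\frac{675}{14\pi^4}(1-bC)$, with
\begin{equation}
b=8+\frac{9S}{\pi}+\frac{9y_1}{\pi^2}-\frac{\pi^3}{3}A_2
=\frac{11}4+\frac{3\pi^2}{8}-\left(\frac{18}{\pi}-\frac{45\pi}{8}+\frac{11\pi^3}{48}\right)S=11.144 .
\end{equation}
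This and the expansion of $k_2$ give Eq.~(\ref{eq:poly}).

\section{Finite-frequency tide of a homogeneous star}
\label{app:dyn}

Let $\EE_{ab}$ vary slowly, and work to linear order in its amplitude. Then $\psi\to\psi+uY+v\ddot Y$, and the Regge-Wheeler metric acquires $g_{tr}=h_1\dot Y$. By Eq.~(\ref{eq:Q}), the decaying homogeneous part of $v$ is $-\ddot k_2R^8/(Ms^3)$ at large $s$. We use the standard equations for polar perturbations \cite{Thorne67}. A subscript $r$ on a scalar denotes $d/dr$.

The flow is irrotational. Its displacement $\Xi^i$ and the Eulerian pressure perturbation follow from a potential $\phi$,
\begin{equation}
\Xi_i+h_1Y\partial_ir=e^{2\psi}\partial_i(\phi Y),\qquad
\delta P=-(\rho+P)\left[uY+(v+\phi)\ddot Y\right].
\label{eq:flow}
\end{equation}
The observers normal to the time slices have expansion $e^{-\psi}\theta\dot Y$, where
\begin{equation}
\theta=-3u+2\zeta-\frac{\sqrt f}{r^2}\left(r^2\sqrt f\,h_1\right)_r .
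\end{equation}
Their Raychaudhuri equation adds $e^{-4\psi}\theta\ddot Y$ to $\nabla_\gamma^2\psi$ in Eq.~(\ref{eq:einstein}). The $rA$ Einstein equation adds $-\frac12e^{-3\psi}\sqrt f\,h_1\ddot Y$ to $\chi'$. Hence
\begin{equation}
\DD v=4\pi r^2\left[\frac{\rho_r}{\psi_r}-3(\rho+P)\right]\phi+a^2e^{-4\psi}\theta+g\,e^{-3\psi}\sqrt f\,h_1 .
\label{eq:v}
\end{equation}

Set $R=1$ and take $\rho=3C/(4\pi)$ inside the star. Then $\phi=O(1/C)$, while $u$, $h_1$ and $\theta$ are $O(1)$. Through 1PN order, the last term in Eq.~(\ref{eq:v}) can be dropped, and $\theta$ is needed only at leading order. At that order, $u=\frac54r^2$ inside and $u=\frac12r^2+\frac34r^{-3}$ outside, and $\Xi^r=-5rY/(4C)$. The $tr$ Einstein equation reads $h_1=-\frac13r^2(2u_r+8\pi\rho\,\Xi^r/Y)$. It gives
\begin{equation}
(h_1,\theta)=\left(\tfrac56r^3,\ -\tfrac{95}{12}r^2\right)\quad(r<1),\qquad
(h_1,\theta)=\left(-\tfrac23r^3+\tfrac32r^{-2},\ \tfrac{11}6r^2-\tfrac94r^{-3}\right)\quad(r>1).
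\end{equation}
The corresponding exterior particular solution is $v=\frac{11}{84}r^4+\frac12k_2/r$, in agreement with Eq.~(1.4) of \cite{Pitre25}.

Incompressibility and Eq.~(\ref{eq:flow}) imply
\begin{equation}
\frac{\sqrt f}{r^2}\left(r^2\sqrt f\,e^{2\psi}\phi_r\right)_r-\frac{6e^{2\psi}\phi}{r^2}=-\theta ,
\end{equation}
where $e^{2\psi}=1-3C+Cr^2$ and $\sqrt f=1-Cr^2$ to the required order. At the surface, the Lagrangian pressure perturbation vanishes, so $\Xi^r=-uY/\psi_r$. Section~\ref{sec:hom} gives $u(1)=5(1-2C)/(4\Delta)=\frac54(1-\frac{17}7C)$. Equation~(\ref{eq:flow}) then fixes $\phi_r(1)=-\frac5{4C}(1-\frac{23}{21}C)$. The regular solution is
\begin{equation}
\phi=-\frac{5}{8C}(1-C)\left(r^2-\frac{C}{21}r^4\right).
\end{equation}

We now use $[a^2(u'v-uv')]'=-u\,\DD v$ and extract the constant term at infinity, as in Sec.~\ref{sec:ext}. The exterior particular solution contributes only the powers $r^7$, $r^2$ and $r^{-3}$. With $\rho_r=-\rho\,\delta(r-1)$ and $\psi_r(1)=C/(1-2C)$, we obtain
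\begin{equation}
\frac{5\ddot k_2}{2C}=-3(1-2C)\,u(1)\phi(1)-9C\int_0^1r^2u\phi\,dr+{\rm f.p.}\!\int_0^\infty r^2u\,\theta\,dr+O(C).
\end{equation}
Here f.p.\ means that the growing powers of the upper limit are discarded. The three terms are
\[
\frac{75}{32C}\left(1-\frac{115}{21}C\right),\qquad \frac{225}{224},\qquad -\frac{475}{336}-\frac{275}{336},
\]
where the last is split into its interior and exterior parts. Their sum is $\frac{75}{32C}(1-6C)$, which gives Eq.~(\ref{eq:kdd}).

\end{document}
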